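# Minimum Variance Estimation within the Sparse Linear Gaussian Model: A Change-of-Variables Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the main results of Jung, Schmutzhard, Hlawatsch, Ben-Haim, and Eldar on the sparse linear Gaussian model (SLGM). These results describe the valid bias functions, the minimum achievable variance (Barankin bound), and the locally minimum variance (LMV) estimator, and they provide a Cramér–Rao-type lower bound. The known proofs use reproducing kernel Hilbert spaces (RKHS). We use instead one substitution in the estimator, which moves the point at which the second moment is measured. Moving that point to the origin gives the exact solution by Bessel's inequality. Moving it to a coordinate subspace gives the lower bound by the ordinary Cramér–Rao inequality. We also obtain the closed forms for the sparse signal in noise model (SSNM) and correct one case of the formula for diagonal bias functions.

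**Index Terms:** Sparsity, minimum variance estimation, Barankin bound, Cramér–Rao bound, Hermite polynomials.

## I. Introduction

Suppose that a vector $x\in\mathbb R^N$ with at most $S$ nonzero entries is observed through $y=Hx+n$, where $H$ is known and $n$ is white Gaussian noise. Among the estimators whose mean is prescribed at every such $x$, we seek the one with the least variance at a given point $x_0$.

Problems of this type go back to Barankin [2], and their RKHS formulation to Parzen [3]. The Cramér–Rao bound (CRB) for sparse vectors was found in [4] and has recently been extended to arbitrary constraint sets [5]. It uses the mean constraint only near $x_0$. For $H=I$ and unbiased estimation, upper and lower bounds using the global constraint appear in [6]. The full problem was treated by Jung *et al.* [1], building on [7] and [8], with most proofs deferred to the thesis [9]. We use the statements and numbering of the April 2013 arXiv version of [1].

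No single theorem is designated as the main one in [1]. We therefore prove each of its principal results, with no additional hypotheses.

| Result | In [1] | Here |
|---|---|---|
| Exact solution for general $H$ | Theorems V.2 and V.4 | Theorem IV.1 |
| CRB-type lower bound | Theorem VI.2 and its variant | Theorem V.1 |
| Closed-form solution for $H=I$ | Theorem VIII.2 | Theorem VI.1 |

The route to the exact solution described in [1] passes through four results:

1. Parzen's identification of the minimum second moment with a squared RKHS norm.
2. A congruence with the RKHS of the kernel $\exp(z_1^Tz_2)$.
3. A basis of that space, obtained from the theory of differentiable kernels [10].
4. Aronszajn's theorem on restrictions of kernels [11].

The case $H=I$ then requires a further study of the restricted space. The shortest earlier proof of the lower bound that we know is in [7]. It applies Parzen's theorem twice, with an isometry between two further RKHSs in between, and ends with the ordinary CRB.

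Our proofs use none of these RKHS results. We transform the estimator itself, by $\hat g(y)=e^{-t^Ty}h(y+t)$, and find the effect on its first two moments by completing a square. The remaining tools are Hermite orthogonality, elementary Hilbert space geometry, and the ordinary CRB.

The ingredients are classical. After centering, the substitution is the unitary Cameron–Martin translation of Gaussian $L^2$ space, which corresponds to a Weyl operator in Bargmann's representation [12], [13]. Expanding the likelihood ratio to study unbiased estimators is the idea behind the Bhattacharyya bounds [14]; see also [15]. The factors by which our substitution multiplies the mean already occur in the isometries of [1] and [7], and the reduction of the lower bound to a nonsparse CRB is due to [7]. Our contribution is to observe that making the substitution at the outset removes the need for the function spaces.

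Section II states the problem, and Section III gives the substitution. Sections IV and V treat the exact solution and the lower bounds. Section VI specializes to the SSNM.

*Notation.* We write $[N]=\{1,\dots,N\}$ and $\|x\|_0=|\operatorname{supp}(x)|$. The Euclidean and $\ell^2$ norms are both denoted by $\|\cdot\|$. For a multi-index $p\in\mathbb Z_+^D$, we set $p!=\prod_jp_j!$ and $z^p=\prod_jz_j^{p_j}$. The matrix $H_{\mathcal K}$ consists of the columns of $H$ indexed by $\mathcal K$. Estimators are measurable functions, identified when they agree almost everywhere.

## II. The Sparse Linear Gaussian Model

Fix $S\in[N]$ and $H\in\mathbb R^{M\times N}$. The SLGM is

$$
y=Hx+n,\qquad n\sim\mathcal N(0,\sigma^2I),\qquad x\in\mathcal X_S=\{x\in\mathbb R^N:\|x\|_0\le S\}.
$$

The SSNM is the case $H=I$. For every $x\in\mathbb R^N$, let $f(y;x)$ and $\mathsf E_x$ denote the density of $y$ and the corresponding expectation. In [1], any $S$ columns of $H$ are assumed to be linearly independent. We need this only in Section V.

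Estimating a function $g(x)$ with bias $c(x)$ amounts to prescribing the mean function $\gamma=g+c$. Variances add over components, so we take $\gamma:\mathcal X_S\to\mathbb R$ to be scalar.

Fix $x_0\in\mathcal X_S$. An estimator $\hat g$ is *allowed* if

$$
\mathsf E_{x_0}\{\hat g^2\}<\infty\qquad\text{and}\qquad \mathsf E_x\{\hat g\}=\gamma(x)\quad\text{for all }x\in\mathcal X_S .
$$

Gaussian likelihood ratios are square-integrable, so the first condition and the Cauchy–Schwarz inequality ensure that $\mathsf E_x\{\hat g\}$ exists for all $x\in\mathbb R^N$.

We call $\gamma$, or equivalently $c$, *valid* if an allowed estimator exists. The *minimum achievable variance* is

$$
v^*(\gamma,x_0)=\inf_{\hat g\text{ allowed}}\mathsf E_{x_0}\{\hat g^2\}-\gamma^2(x_0),
$$

which is $+\infty$ if $\gamma$ is not valid. An allowed estimator attaining the infimum is an *LMV estimator*.

The theorems are stated for general $\sigma$. **In Section III and in all proofs we take $\sigma=1$.** The general case follows by dividing $y$, $x$, and $x_0$ by $\sigma$. This preserves $\mathcal X_S$ and replaces $\gamma$ by $\gamma(\sigma\,\cdot)$.

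## III. Gaussian Fundamentals

### A. Basic Facts

We use two textbook facts.

*Hermite polynomials* [13]. The normalized Hermite polynomials $\eta_p$, $p\in\mathbb Z_+^D$, are defined by

$$
e^{z^Tu-\|z\|^2/2}=\sum_{p}\frac{z^p}{\sqrt{p!}}\,\eta_p(u),\qquad z,u\in\mathbb R^D. \tag{1}
$$

They are orthonormal for $u\sim\mathcal N(0,I)$. Since $\sum_pz^{2p}/p!=e^{\|z\|^2}$, the series (1) also converges in mean square. The same identity shows that $\sum_pa[p]z^p/\sqrt{p!}$ converges absolutely for all $a\in\ell^2$ and all $z$.

*The ordinary CRB* [16]. Let $y=As+n$, where $A$ has full column rank and $s$ is unconstrained. If $h$ has finite variance at $s_0$, then its mean function $m(s)$ is differentiable, and

$$
\mathsf E_{s_0}\{h^2\}\ \ge\ m^2(s_0)+\nabla m(s_0)^T(A^TA)^{-1}\nabla m(s_0). \tag{2}
$$

Indeed, differentiation under the integral gives $\nabla m(s_0)=A^Tw$ with $w=\mathsf E_{s_0}\{h\,n\}$. Bessel's inequality for $1,n_1,\dots,n_M$ gives $\mathsf E_{s_0}\{h^2\}\ge m^2(s_0)+\|w\|^2$. This implies (2), because $A(A^TA)^{-1}A^T$ is an orthogonal projection.

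### B. Moving the Reference Point

**Lemma III.1.** *Let $x_1\in\mathbb R^N$ be such that $t=H(x_0-x_1)$ is orthogonal to $Hx_1$. Consider the one-to-one correspondence between estimators $\hat g$ and $h$ given by*

$$
\hat g(y)=e^{-t^Ty}\,h(y+t). \tag{3}
$$

*Then*

$$
\mathsf E_{x_1}\{h^2\}=\mathsf E_{x_0}\{\hat g^2\}. \tag{4}
$$

*If this quantity is finite, then for all $x\in\mathbb R^N$,*

$$
\mathsf E_x\{h\}=e^{t^THx-\|t\|^2/2}\;\mathsf E_x\{\hat g\}. \tag{5}
$$

*Proof.* Completing the square in the Gaussian density gives

$$
\begin{aligned}
e^{-2t^Ty}f(y;x_0)&=e^{-2t^THx_1}\,f(y+t;x_1)=f(y+t;x_1),\\
e^{-t^Ty}f(y;x)&=e^{\|t\|^2/2-t^THx}\,f(y+t;x).
\end{aligned}
$$

Multiply the first line by $h^2(y+t)$ and the second by $h(y+t)$, and integrate over $y$. ∎

## IV. Minimum Variance Estimation for the SLGM

Let $D=\operatorname{rank}(H)$, and let the columns of $U\in\mathbb R^{M\times D}$ be an orthonormal basis of the column span of $H$. Put

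$$
z(x)=\frac{U^THx}{\sigma},\qquad \nu(x)=\exp\!\Big(\frac{x^TH^THx_0}{\sigma^2}-\frac{\|Hx_0\|^2}{2\sigma^2}\Big).
$$

Let $\mathcal C$ be the set of all $a\in\ell^2(\mathbb Z_+^D)$ such that

$$
\nu(x)\gamma(x)=\sum_p\frac{a[p]}{\sqrt{p!}}\,z(x)^p\qquad\text{for all }x\in\mathcal X_S. \tag{6}
$$

For $a\in\ell^2(\mathbb Z_+^D)$, define

$$
\hat g_a(y)=e^{-y^THx_0/\sigma^2}\sum_pa[p]\,\eta_p\!\Big(\frac{U^T(y+Hx_0)}{\sigma}\Big). \tag{7}
$$

By (4) with $x_1=0$, this expansion converges in mean square under $f(\cdot\,;x_0)$.

**Theorem IV.1** ([1, Thms. V.2 and V.4]). *Consider the SLGM, a point $x_0\in\mathcal X_S$, and a prescribed mean function $\gamma$.*

1. *The function $\gamma$ is valid if and only if $\mathcal C$ is nonempty.*
2. *For every $a\in\mathcal C$, the estimator $\hat g_a$ is allowed.*
3. *If $\gamma$ is valid, then*
$$
v^*(\gamma,x_0)=\min_{a\in\mathcal C}\|a\|^2-\gamma^2(x_0).
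$$
*The minimizer $a_0$ is unique, and $\hat g_{a_0}$ is the unique LMV estimator.*

*Proof.* Apply Lemma III.1 with $x_1=0$, so that $t=Hx_0$. It shows that $\hat g$ is allowed if and only if $\mathsf E_0\{h^2\}<\infty$ and $\mathsf E_x\{h\}=\nu(x)\gamma(x)$ on $\mathcal X_S$.

Let $\mathsf E_0\{h^2\}<\infty$. The functions $\eta_p(U^Ty)$ are orthonormal under $\mathsf E_0$. Let $a[p]=\mathsf E_0\{h(y)\,\eta_p(U^Ty)\}$ be the coefficients of $h$. Writing $Hx=Uz$ with $z=z(x)$, we obtain from (1)

$$
\mathsf E_x\{h\}=\mathsf E_0\big\{h(y)\,e^{z^TU^Ty-\|z\|^2/2}\big\}=\sum_p\frac{a[p]}{\sqrt{p!}}\,z^p .
$$

Thus $\hat g$ is allowed exactly when $a\in\mathcal C$. Every $a\in\ell^2$ arises from some $h$, namely from $h=\sum_pa[p]\eta_p(U^Ty)$, which corresponds under (3) to $\hat g_a$. This proves parts 1 and 2.

By (4) and Bessel's inequality,

$$
\mathsf E_{x_0}\{\hat g^2\}=\mathsf E_0\{h^2\}\ge\|a\|^2,
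$$

with equality exactly when $\hat g=\hat g_a$. Finally, (6) exhibits $\mathcal C$ as an intersection of closed hyperplanes in $\ell^2$. If it is nonempty, it therefore has a unique element of least norm. This proves part 3. ∎

To match the notation of [1], take $U$ from the thin singular value decomposition $H=U\Sigma V^T$ and put $\widetilde H=V\Sigma^{-1}$. Then $\widetilde H^\dagger=U^TH$, so (6) is the validity condition given there. Moreover, $H\widetilde H=U$, and (1) evaluates the derivatives called $\chi_p$ in [1] as

$$
\chi_p(y)=\sqrt{p!}\;e^{\|Hx_0\|^2/(2\sigma^2)}\,e^{-y^THx_0/\sigma^2}\,\eta_p\big(U^T(y+Hx_0)/\sigma\big).
$$

Hence (7) is the estimator of [1, Thm. V.4].

## V. Lower Variance Bounds for the SLGM

A second choice of $x_1$ gives the lower bounds. Let $\mathcal K\subseteq[N]$ satisfy $|\mathcal K|\le S$, and let $H_{\mathcal K}$ have full column rank. Let $P$ be the orthogonal projection onto the column span of $H_{\mathcal K}$. Let $\tilde x_0$ be the unique vector supported in $\mathcal K$ with $H\tilde x_0=PHx_0$, and put

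$$
d=\|(I-P)Hx_0\|/\sigma .
$$

**Theorem V.1** ([7], [1, Thm. VI.2 and Sec. VI-B]). *Consider the SLGM, a point $x_0\in\mathcal X_S$, and a valid mean function $\gamma$. Then the derivatives $b_l=\partial\gamma/\partial x_l(\tilde x_0)$, $l\in\mathcal K$, exist, and*

$$
v^*(\gamma,x_0)\ \ge\ e^{-d^2}\big[\sigma^2b^T(H_{\mathcal K}^TH_{\mathcal K})^{-1}b+\gamma^2(\tilde x_0)\big]-\gamma^2(x_0). \tag{8}
$$

*Furthermore,*

$$
v^*(\gamma,x_0)\ \ge\ e^{-d^2}\sigma^2\,b^T(H_{\mathcal K}^TH_{\mathcal K})^{-1}b. \tag{9}
$$

*Proof.* Let $\hat g$ be allowed. The vector $t=(I-P)Hx_0$ is orthogonal to the columns of $H_{\mathcal K}$, so Lemma III.1 applies with $x_1=\tilde x_0$. It gives

$$
\mathsf E_{\tilde x_0}\{h^2\}=\mathsf E_{x_0}\{\hat g^2\},\qquad \mathsf E_x\{h\}=e^{-d^2/2}\gamma(x)\quad\text{whenever }\operatorname{supp}(x)\subseteq\mathcal K .
$$

Applying (2) to $h$ with $A=H_{\mathcal K}$ proves that $b$ exists and that (8) holds.

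Subtracting a constant from $\gamma$ changes neither $v^*$ nor $b$. Apply (8) to $\gamma-\gamma(x_0)$ and drop the remaining squared mean to obtain (9). ∎

For $g(x)=x_k$, we have $b_l=\delta_{k,l}+\partial c/\partial x_l(\tilde x_0)$, as in [1]. If $\gamma$ is not valid, then $v^*=\infty$, and both bounds hold whenever $b$ is defined.

## VI. Minimum Variance Estimation for the SSNM

Now let $H=U=I$. Write $\mathcal P_S=\{p\in\mathbb Z_+^N:\|p\|_0\le S\}$, and extend sequences on $\mathcal P_S$ by zero.

### A. Valid Bias Functions, Barankin Bound, and LMV Estimator

**Theorem VI.1** ([1, Thm. VIII.2]). *Consider the SSNM, a point $x_0\in\mathcal X_S$, and a prescribed mean function $\gamma$.*

1. *The function $\gamma$ is valid if and only if, for some $a_0\in\ell^2(\mathcal P_S)$,*
$$
\nu(x)\gamma(x)=\sum_{p\in\mathcal P_S}\frac{a_0[p]}{\sqrt{p!}}\Big(\frac x\sigma\Big)^p\qquad\text{for all }x\in\mathcal X_S .
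$$
*This sequence is unique and is given by*
$$
a_0[p]=\frac1{\sqrt{p!}}\,\frac{\partial^p[\nu(\sigma x)\gamma(\sigma x)]}{\partial x^p}\bigg|_{x=0}. \tag{10}
$$
2. *If $\gamma$ is valid, then*
$$
v^*(\gamma,x_0)=\sum_{p\in\mathcal P_S}a_0^2[p]-\gamma^2(x_0),
$$
*and the LMV estimator is*
$$
\hat g_{a_0}(y)=e^{-y^Tx_0/\sigma^2}\sum_{p\in\mathcal P_S}a_0[p]\,\eta_p\!\Big(\frac{y+x_0}{\sigma}\Big). \tag{11}
$$

*Proof.* If $p\notin\mathcal P_S$, then $x^p$ vanishes on $\mathcal X_S$, so (6) leaves $a[p]$ free.

If $p\in\mathcal P_S$, then $\mathcal X_S$ contains the whole subspace of vectors supported in $\operatorname{supp}(p)$. Differentiating the power series (6) within that subspace shows that $a[p]$ must have the value (10).

Thus setting the free entries to zero maps every element of $\mathcal C$ to the same element $a_0\in\mathcal C$, which has the least norm. Now apply Theorem IV.1. ∎

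By (1), the function $e^{-y^Tx_0/\sigma^2}\eta_p((y+x_0)/\sigma)$ equals

$$
\frac1{\sqrt{p!}}\,\frac{\partial^p}{\partial x^p}\exp\!\Big(\frac{y^T(\sigma x-x_0)}{\sigma^2}+\frac{x_0^Tx}{\sigma}-\frac{\|x\|^2}2\Big)\bigg|_{x=0}.
$$

This turns (11) into the expression printed in [1].

### B. Diagonal Bias Functions

The proofs of the principal results are now complete. As an application, we sum the series when $\gamma$ depends on one coordinate, which is the setting of [1, Thm. VIII.3]. Suppose that

$$
\gamma(x)=\sum_{l\ge0}\frac{m_l}{l!}(x_k-x_{0,k})^l, \tag{12}
$$

with convergence on $\mathcal X_S$, and hence for every real $x_k$. Define

$$
B=\sum_{l\ge1}\frac{m_l^2\sigma^{2l}}{l!},\qquad q(y_k)=\sum_{l\ge1}\frac{m_l\sigma^l}{\sqrt{l!}}\,\eta_l\!\Big(\frac{y_k-x_{0,k}}\sigma\Big),
$$

where $q$ is used only when $B<\infty$. Let $\mathcal J=\operatorname{supp}(x_0)$. If $|\mathcal J\cup\{k\}|\le S$, put $\phi=\psi=1$. Otherwise, put

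$$
\phi=1-\prod_{j\in\mathcal J}\big(1-e^{-x_{0,j}^2/\sigma^2}\big),\qquad
\psi(y)=1-\prod_{j\in\mathcal J}\big(1-e^{-(x_{0,j}^2+2x_{0,j}y_j)/(2\sigma^2)}\big).
$$

**Corollary VI.2.** *The mean function (12) is valid if and only if $B<\infty$. In that case, $v^*(\gamma,x_0)=B\phi$, and the LMV estimator is $m_0+\psi(y)\,q(y_k)$.*

*Proof.* Subtracting a constant from the estimators, we may assume that $m_0=0$. The Taylor series of $\nu\gamma$ converges to it on all of $\mathbb R^N$. By Theorem VI.1, validity is therefore equivalent to square summability of (10) over $\mathcal P_S$.

Suppose first that $|\mathcal J\cup\{k\}|\le S$. Then $\nu\gamma$ involves at most $S$ variables, so Theorem VI.1 gives the same answer as it does for $S=N$. The latter problem is translation invariant, so we may take $x_0=0$. Then $\nu=1$, and the coefficients are $m_l/\sqrt{l!}$ along the $k$th axis and zero elsewhere. All claims follow.

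Otherwise, $|\mathcal J|=S$ and $k\notin\mathcal J$. Write $\xi_j=x_{0,j}$. The coefficients (10) vanish unless $\operatorname{supp}(p)\subseteq\mathcal J\cup\{k\}$ and $p_k\ge1$, in which case

$$
a_0[p]=\frac{m_{p_k}}{\sqrt{p_k!}}\prod_{j\in\mathcal J}w_j[p_j],\qquad w_j[r]=e^{-\xi_j^2/2}\frac{\xi_j^r}{\sqrt{r!}} .
$$

Such a multi-index lies in $\mathcal P_S$ unless all $p_j$ with $j\in\mathcal J$ are positive. We may therefore sum over all $(p_j)_{j\in\mathcal J}$ and subtract the sum in which they are all positive. Both sums factor over $j$. The exponential series and (1) give

$$
\sum_{r\ge0}w_j^2[r]=1,\qquad \sum_{r\ge0}w_j[r]\,e^{-\xi_jy_j}\eta_r(y_j+\xi_j)=1,
$$

and the terms with $r=0$ are $e^{-\xi_j^2}$ and $e^{-\xi_j^2/2-\xi_jy_j}$, respectively. Hence $\|a_0\|^2=B\phi$, which is finite exactly when $B$ is, since $\phi>0$. In that case, (11) sums to $\psi q$. ∎

The identity $1-\prod_i(1-u_i)=\sum_iu_i\prod_{j<i}(1-u_j)$ shows that $\phi$ and $\psi$ are the factors appearing in [1, Thm. VIII.3]. In the version cited, that theorem gives the variance as $(B+m_0^2)\phi-m_0^2$ and the estimator as $\psi\,(m_0+q)$.

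These expressions agree with Corollary VI.2 when $|\mathcal J\cup\{k\}|\le S$ or $m_0=0$, which covers unbiased estimation and hard thresholding. In the remaining case they need the correction above. For example, the constant mean $\gamma\equiv1$ is attained with variance zero, whereas the printed formula gives $\phi-1<0$.

## VII. Conclusion

The substitution (3) moves the reference point of a Gaussian minimum variance problem, preserves second moments, and multiplies the prescribed mean by an explicit factor. Moving the point to the origin yields the Barankin bound and the LMV estimator. Moving it to a coordinate subspace yields the CRB-type bounds. For the SSNM, the closed form follows because a monomial vanishes on all $S$-sparse vectors exactly when it involves more than $S$ variables.

## References

[1] A. Jung, S. Schmutzhard, F. Hlawatsch, Z. Ben-Haim, and Y. C. Eldar, "Minimum variance estimation of a sparse vector within the linear Gaussian model: An RKHS approach," arXiv:1304.3886, Apr. 2013. Journal version: *IEEE Trans. Inf. Theory*, vol. 60, no. 10, 2014.

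[2] E. W. Barankin, "Locally best unbiased estimates," *Ann. Math. Statist.*, vol. 20, 1949.

[3] E. Parzen, "Statistical inference on time series by Hilbert space methods, I," Tech. Rep. 23, Appl. Math. Stat. Lab., Stanford University, 1959.

[4] Z. Ben-Haim and Y. C. Eldar, "The Cramér–Rao bound for estimating a sparse parameter vector," *IEEE Trans. Signal Process.*, vol. 58, 2010.

[5] H. Do and A. Lozano, "Cramer-Rao bound for arbitrarily constrained sets," arXiv:2601.19539, 2026.

[6] A. Jung, Z. Ben-Haim, F. Hlawatsch, and Y. C. Eldar, "Unbiased estimation of a sparse vector in white Gaussian noise," *IEEE Trans. Inf. Theory*, vol. 57, no. 12, 2011.

[7] S. Schmutzhard, A. Jung, F. Hlawatsch, Z. Ben-Haim, and Y. C. Eldar, "A lower bound on the estimator variance for the sparse linear model," in *Proc. 44th Asilomar Conf. Signals, Systems, Computers*, 2010; arXiv:1009.3353.

[8] S. Schmutzhard, A. Jung, and F. Hlawatsch, "Minimum variance estimation for the sparse signal in noise model," in *Proc. IEEE ISIT*, 2011.

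[9] A. Jung, "An RKHS approach to estimation with sparsity constraints," Ph.D. dissertation, Vienna University of Technology, 2011; arXiv:1311.5768.

[10] D.-X. Zhou, "Derivative reproducing properties for kernel methods in learning theory," *J. Comput. Appl. Math.*, vol. 220, 2008.

[11] N. Aronszajn, "Theory of reproducing kernels," *Trans. Amer. Math. Soc.*, vol. 68, 1950.

[12] V. Bargmann, "On a Hilbert space of analytic functions and an associated integral transform, Part I," *Comm. Pure Appl. Math.*, vol. 14, 1961.

[13] S. Janson, *Gaussian Hilbert Spaces*. Cambridge University Press, 1997.

[14] A. Bhattacharyya, "On some analogues of the amount of information and their use in statistical estimation," *Sankhyā*, vol. 8, 1946.

[15] M. H. Hoyle, "Estimating generating functions," *Ann. Statist.*, vol. 3, no. 6, 1975.

[16] E. L. Lehmann and G. Casella, *Theory of Point Estimation*, 2nd ed. Springer, 1998.
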